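\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\pa}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\rp}{{\mathrm p}}
\newcommand{\rs}{{\mathrm s}}
\newcommand{\Sw}{\widetilde S_\omega^{\rm w}}
\newcommand{\Nw}{\widetilde N_\omega^{\rm w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An elementary proof of the generalized Calder\'on formulas\\ for elastic scattering problems}
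\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calder\'on formulas describe the product of the hyper-singular and single-layer boundary integral operators. For two-dimensional elastic scattering by an open arc, Xu and Yin proved that the weighted versions of these operators are invertible between periodic Sobolev spaces, and that their product is a compact perturbation of an invertible operator with explicit point spectrum. This paper gives a short, self-contained proof of that theorem. An identity between $2\times2$ matrices reduces the hyper-singular operator to two terms with logarithmic kernels. One relation between cosine coefficients gives the boundedness, the inverse and the eigenvalues of the straight-arc operator. Injectivity follows by writing the imaginary part of a quadratic form as a sum of squares, so the well-posedness of the scattering problem is not needed. The proof covers the optimal Sobolev range $s>-1/2$, removes one restriction on the traction operator, and also yields the closed-surface formula.
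\end{abstract}

\section{Introduction}
\label{sec:1}

Boundary integral equations of the first kind lead to linear systems on which Krylov-subspace solvers converge slowly. A common remedy is to compose the hyper-singular operator $N$ with the single-layer operator $S$, and a Calder\'on formula explains why the product is better conditioned than either factor. On a smooth closed surface, the acoustic product $NS$ differs from $-I/4$ by a compact operator. The elastic product behaves in the same way with a different constant. This was deduced from the polynomial compactness of the double-layer operator in~\cite{BXY21} for the standard traction, and in~\cite{XY22} for a generalized one.

On an open arc the densities are singular at the endpoints, and weights have to be built into both operators. Bruno and Lintner~\cite{BL12,LB15} established the resulting Calder\'on formula in acoustics. Its elastic counterpart was observed numerically in~\cite{BXY21} and is the main theorem of Xu and Yin~\cite[Theorem 4.11]{XY22}. Their proof has four ingredients. The first is a five-term regularization of $N$, whose derivation is omitted there. The second is the analysis of the straight arc in~\cite{LB15}, which uses the discrete and continuous Ces\`aro operators and interpolation. The third is an expansion of the kernels to arbitrary order, which gains three derivatives in order to offset a loss of two. The fourth is the solvability of the scattering problems in $\wt H^{\pm1/2}(\G)$, together with embeddings into these spaces. The later thermoelastic study~\cite{KPY25} also quotes energy-space solvability and the spectral results of~\cite{LB15}.

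Our purpose is to prove the theorem of Xu and Yin without this machinery. We keep the plan of~\cite{LB15,XY22}, which is to compare the given arc with a straight one and apply the Fredholm alternative, and we simplify each step.
\begin{itemize}
\item The compressional and shear waves are treated symmetrically. A two-term formula for $N$ then follows from a few lines of algebra (Lemma~\ref{lem:split}).
\item Multiplication by $\sin\theta$ turns the straight-arc equation into the relation (\ref{key}), which can be solved explicitly in both directions.
\item The remainder kernel is differentiated before it is estimated. Only the leading logarithmic coefficient is then needed.
\item Both operators are shown to be injective by one lemma about distributions on the arc (Lemma~\ref{lem:positive}). No jump relation, Betti formula, trace theorem or energy space is used.
\end{itemize}
Apart from textbook analysis, we rely only on the formula for the fundamental tensor, the expansion of $H_0^{(1)}$ at the origin, and Graf's addition theorem.

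Several of the ideas have earlier sources. Regularization by tangential derivatives goes back to Maue~\cite{M49}, and splittings of the elastic kernel for the standard traction are computed in~\cite{CKM00,DT21}. The cosine substitution and Lemma~\ref{lem:op} are classical~\cite{YS88,SV02}. Hardy's inequality is used to compare the two kinds of Chebyshev expansions in~\cite{LB15,A19}. The eigenvalues were first found from the triangular cosine matrix in~\cite{BL12,LB15}. The range $s>-1/2$ for them appears in~\cite{KPY25}, which also uses the diagonal form of the straight-arc hyper-singular operator. Arguments based on the sign of an imaginary part are familiar in inverse scattering; see~\cite{KR00} for acoustic arcs.

Section~\ref{sec:2} fixes the notation and states two lemmas on logarithmic kernels, which are proved in the Appendix. Section~\ref{sec:3} derives the formula for $N$ and the closed-surface relation. Section~\ref{sec:4} introduces the weighted operators, treats the straight arc, and ends with the main result, Theorem~\ref{main}. Section~\ref{sec:5} concludes.

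\section{Preliminaries}
\label{sec:2}

Throughout, $\G\subset\R^2$ is a simple $C^\infty$ curve with a regular parameterization $x(t)$ and $\cJ=|x'|$. Either $\G$ is closed and $x$ is $2\pi$-periodic, or $\G$ is an open arc and $t\in[-1,1]$. The unit tangent and normal are given by
\[
\tau=x'/\cJ=A\nu,\qquad A=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Dot products and distributional pairings are bilinear. An operator is \emph{bicontinuous} if it is bounded and has a bounded inverse.

Let $\mu>0$, $\lambda+\mu>0$, $\rho>0$ and $\omega>0$, and let $\wt\lambda,\wt\mu\in\R$ satisfy $\wt\lambda+\wt\mu=\lambda+\mu$. We use the constants
\[
m=\mu+\wt\mu,\qquad \alpha=\frac{\lambda+3\mu}{4\mu(\lambda+2\mu)},\qquad \beta=m(1-\alpha m).
\]
Note that $\beta\ne0$ if and only if
\begin{equation}\label{cond}
\wt\mu\ne-\mu\quad\text{and}\quad\wt\mu\ne\frac{\mu(3\lambda+5\mu)}{\lambda+3\mu}.
\end{equation}
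The index $j$ runs over the two wave types $\rp,\rs$. Put $\mu_\rp=\lambda+2\mu$, $\mu_\rs=\mu$, $k_j=\omega\sqrt{\rho/\mu_j}$, and
\[
G_j(z)=\frac i4H_0^{(1)}(k_j|z|),\qquad G_0(z)=-\frac1{2\pi}\ln|z|.
\]
The generalized traction and the fundamental tensor are
\begin{align}
\wt T(\pa,\nu)u&=m\,\pa_\nu u+\wt\lambda\,\nu\operatorname{div}u+\wt\mu\,\tau\,(\pa_2u_1-\pa_1u_2),\label{T}\\
\Pi&=\frac1\mu G_\rs\I+\frac1{\rho\omega^2}\nabla\nabla^\top(G_\rs-G_\rp).\label{Pi}
\end{align}
The matrix $\Pi$ is symmetric and even, and $(\Delta^*+\rho\omega^2)\Pi=-\delta\,\I$ for $\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$, see~\cite{KGBB79}. For constant unit vectors $\nu,\hat\nu$ let
\[
\cN(z;\nu,\hat\nu)=-\wt T(\pa,\nu)\big(\wt T(\pa,\hat\nu)\Pi\big)^\top(z).
\]
The single-layer and hyper-singular operators are
\begin{equation}\label{SN}
S_\omega[\phi](x)=\int_\G\Pi(x-y)\phi(y)\,ds_y,\qquad
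N_\omega[\psi](x)=\lim_{h\to0}\int_\G\cN(x+h\nu_x-y;\nu_x,\nu_y)\psi(y)\,ds_y.
\end{equation}
Thus $N_\omega[\psi]$ is the traction of the double-layer potential. The limit is taken in the sense of distributions on $\G$ without its endpoints, which includes the classical, locally uniform limit for smooth densities.

To put the two wave types on the same footing, write
\[
\nabla_\rp=\nabla,\quad\nabla_\rs=A\nabla,\qquad\nu_\rp=\nu,\quad\nu_\rs=A\nu=\tau.
\]
Then $\nabla_j^\top\nabla_j=\Delta$ and $\nabla_\rp^\top\nabla_\rs=0$. The identity $ab^\top+(Aa)(Ab)^\top=(a\cdot b)\I+(a\cdot Ab)A$ gives
\begin{equation}\label{sums}
\sum_j\nabla_j\nabla_j^\top=\I\Delta,\qquad
\sum_j\nu_j\nabla_j^\top=\I\pa_\nu-A\pa_\tau,\qquad
\sum_j\nabla_j\nu_j^\top=\I\pa_\nu+A\pa_\tau.
\end{equation}
We insert the second of these into (\ref{T}) and the first into (\ref{Pi}). Since $\mu_j\Delta G_j=-\rho\omega^2G_j$ away from the origin, we obtain there
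\begin{equation}\label{sym}
\wt T(\pa,\nu)=\sum_j\mu_j\nu_j\nabla_j^\top+mA\pa_\tau,\qquad
\Pi=-\frac1{\rho\omega^2}\sum_j\nabla_j\nabla_j^\top G_j,\qquad
\mu_j\nabla_j^\top\Pi=\nabla_j^\top G_j.
\end{equation}

\begin{definition}
A scalar or matrix function is \emph{logarithmic of strength $c(0)$} if it has the form
\[
F(z)=-\frac1\pi c(z)\ln|z|+\sum_{k,l=1}^2b_{kl}(z)\frac{z_kz_l}{|z|^2},\qquad c,\,b_{kl}\in C^\infty(\R^2).
\]
\end{definition}

Such a function belongs to $W^{1,1}_{\rm loc}(\R^2)$, because its gradient is $O(1/|z|)$ at the origin.

For $s\in\R$, let $H^s$ be the space of $2\pi$-periodic distributions $\sum c_ne^{in\theta}$ with $\sum(1+|n|)^{2s}|c_n|^2<\infty$, and let $H^s_e$ be its even subspace. The same symbols denote the $\C^2$-valued spaces, so our $H^s_e$ is the space $H_e^s(2\pi)^2$ of~\cite{XY22}. Let $L$ be convolution over $[-\pi,\pi]$ with
\[
\ell(\theta)=-\frac1\pi\ln\Big|\sqrt2\sin\frac\theta2\Big|=\frac1\pi\Big(\frac{\ln2}2+\sum_{n\ge1}\frac{\cos n\theta}n\Big).
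\]
It multiplies $e^{in\theta}$ by $\ell_n$, where $\ell_0=\ln2$ and $\ell_n=1/|n|$ for $n\ne0$. Hence $L:H^s\to H^{s+1}$ is bicontinuous.

\begin{lemma}\label{lem:ker}
(i) The functions $G_0$, $G_j$, $\nabla\nabla^\top(G_j-G_0)$ and $\Pi$ are logarithmic. The strength of $G_0$ is $1/2$, and that of $\Pi$ is $\alpha\I$.

(ii) If $F$ is logarithmic and $\G$ is an open arc, then $F(x(t)-x(\iota))$ has the form
\begin{equation}\label{logker}
-\frac1\pi a(t,\iota)\ln|t-\iota|+b(t,\iota),\qquad a,b\in C^\infty([-1,1]^2).
\end{equation}
If $\G$ is closed, it has the form $a(t,\iota)\ell(t-\iota)+b(t,\iota)$ with $a,b$ smooth and periodic. In both cases $a(t,t)$ equals the strength of $F$.
\end{lemma}

\begin{lemma}\label{lem:op}
Let $s\in\R$.

(i) If $K$ is the operator on $[-\pi,\pi]$ with kernel $a(\theta,\vartheta)\ell(\theta-\vartheta)+b(\theta,\vartheta)$, where $a,b$ are smooth and periodic, then $K-a(\theta,\theta)L:H^s\to H^{s+1}$ is compact.

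(ii) If $K[\gamma](\theta)=\int_0^\pi k(\cos\theta,\cos\vartheta)\gamma(\vartheta)\,d\vartheta$ with $k$ of the form (\ref{logker}), then $K-a(\cos\theta,\cos\theta)L:H_e^s\to H_e^{s+1}$ is compact. For $a=1$ and $b=0$ one has $K=L$.

In particular, $K$ is bounded between these spaces in both cases.
\end{lemma}

\section{Calder\'on relation: closed-surface}
\label{sec:3}

We begin with a formula for $N_\omega$ that holds on closed and open curves alike. Put $\hat\nu_\rp=\hat\nu$ and $\hat\nu_\rs=\hat\tau=A\hat\nu$, and define
\begin{gather*}
Q_j=\nu_j\nabla_j^\top A\,\pa_{\hat\tau}-A\nabla_j\hat\nu_j^\top\pa_\tau,\\
V=m^2A\Pi A+2mG_0\I,\qquad
R(\,\cdot\,;\nu,\hat\nu)=\sum_j\Big(\rho\omega^2G_j\,\nu_j\hat\nu_j^\top+mQ_j(G_j-G_0)\Big).
\end{gather*}
The $Q_j$ are homogeneous differential operators of order two. By Lemma~\ref{lem:ker}(i), $V$ is logarithmic of strength $(m-\alpha m^2)\I=\beta\I$, and $R$ is bilinear in $(\nu,\hat\nu)$ with logarithmic coefficients. Exchanging $\nu$ with $\hat\nu$ and transposing leaves $Q_j$ unchanged. Therefore
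\begin{equation}\label{recip}
V(-z)^\top=V(z),\qquad R(-z;\hat\nu,\nu)^\top=R(z;\nu,\hat\nu).
\end{equation}

\begin{lemma}\label{lem:split}
Away from the origin, $\cN=\pa_\tau\pa_{\hat\tau}V+R$.
\end{lemma}
\begin{proof}
By (\ref{sym}) and $A^\top=-A$,
\[
-\big(\wt T(\pa,\hat\nu)\Pi\big)^\top=-\sum_j\nabla_j\hat\nu_j^\top G_j+m\,\pa_{\hat\tau}\Pi A.
\]
Applying $\wt T(\pa,\nu)$ and using (\ref{sym}) again, we get
\[
\cN=\rho\omega^2\sum_jG_j\,\nu_j\hat\nu_j^\top+m\sum_jQ_jG_j+m^2\pa_\tau\pa_{\hat\tau}A\Pi A.
\]
Now (\ref{sums}), $A^2=-\I$ and $\pa_\nu\pa_{\hat\tau}-\pa_{\hat\nu}\pa_\tau=(\nu\cdot\hat\tau)\Delta$ give
\[
\sum_jQ_j=(\I\pa_\nu-A\pa_\tau)A\pa_{\hat\tau}-A(\I\pa_{\hat\nu}+A\pa_{\hat\tau})\pa_\tau
=2\I\,\pa_\tau\pa_{\hat\tau}+(\nu\cdot\hat\tau)A\Delta.
\]
Since $G_0$ is harmonic, $\sum_jQ_jG_j=\sum_jQ_j(G_j-G_0)+2\pa_\tau\pa_{\hat\tau}G_0\I$, which proves the lemma.
\end{proof}

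\begin{corollary}\label{cor:N}
Let $\psi$ be absolutely continuous on $\G$, with $\psi=0$ at the endpoints if $\G$ is open, and let $\dot\psi=d\psi/ds$. Then the limit in (\ref{SN}) exists, and
\begin{equation}\label{Nreg}
N_\omega[\psi](x)=\frac d{ds_x}\int_\G V(x-y)\dot\psi(y)\,ds_y+\int_\G R(x-y;\nu_x,\nu_y)\psi(y)\,ds_y.
\end{equation}
\end{corollary}
\begin{proof}
Put $x_h=x+h\nu_x$, so that $dx_h/ds_x=(1+h\varkappa)\tau_x$, where $\varkappa$ is the curvature. Since $\nu_x\cdot(x-y)=O(|x-y|^2)$ on $\G\times\G$, we have $|x_h-y|^2\ge\frac12|x-y|^2+h^2$ for small $|h|$. By Lemma~\ref{lem:split} and an integration by parts in $y$, the integral under the limit in (\ref{SN}) equals
\[
\frac1{1+h\varkappa}\frac d{ds_x}\int_\G V(x_h-y)\dot\psi(y)\,ds_y+\int_\G R(x_h-y;\nu_x,\nu_y)\psi(y)\,ds_y.
\]
Both kernels are bounded by $C(1+|\ln|x-y||)$, uniformly in $h$. By dominated convergence on $\G\times\G$, both integrals converge in $L^1(\G)$ as $h\to0$. This gives (\ref{Nreg}).
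\end{proof}

The closed-surface relation, which is the Fredholm assertion of~\cite[Theorem 3.4]{XY22}, follows at once. It is not used in Section~\ref{sec:4}.

\begin{theorem}\label{closed}
If $\G$ is closed, then $N_\omega S_\omega+\alpha\beta I$ and $S_\omega N_\omega+\alpha\beta I$ are compact on $H^s(\G)^2$ for every $s\in\R$. Hence both products are Fredholm operators of the second kind if (\ref{cond}) holds, and compact otherwise. Their eigenvalues can accumulate only at $-\alpha\beta=-\frac14+(\alpha m-\frac12)^2$.
\end{theorem}
\begin{proof}
By (\ref{Nreg}) and Lemmas~\ref{lem:ker} and~\ref{lem:op}(i), the operators $S_\omega-\alpha L\cJ:H^s\to H^{s+1}$ and $N_\omega-\beta\cJ^{-1}\pa_\theta L\pa_\theta:H^{s+1}\to H^s$ are compact. Moreover, $\pa_\theta L\pa_\theta+L^{-1}$ has finite rank.
\end{proof}

\section{Calder\'on relation: open-surface}
\label{sec:4}

From now on $\G$ is an open arc and (\ref{cond}) holds.

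\subsection{Weighted integral operators}

We identify functions on $\G$ with even periodic functions through $t=\cos\theta$ and $\iota=\cos\vartheta$. With the weight $w=\sqrt{1-t^2}$, the operators of~\cite{XY22} are
\[
\Sw[\gamma]=S_\omega[\gamma/w]\quad(\gamma\in H^0_e),\qquad\Nw[\gamma]=N_\omega[w\gamma]\quad(\gamma\in H^1_e).
\]
On larger spaces they are understood as continuous extensions. Put $\wt T_0[\gamma]=\pa_\theta(\gamma\sin\theta)$, so that $\wt T_0:H_e^{s+1}\to H_e^s$ is bounded for every $s$. For $\gamma\in H^1_e$ the density $w\gamma$ is absolutely continuous and vanishes at the endpoints. Hence (\ref{SN}) and (\ref{Nreg}) become
\begin{align}
\Sw[\gamma]&=\int_0^\pi\Pi\,\cJ\gamma\,d\vartheta,\label{Sw}\\
\cJ\Nw[\gamma]&=-\frac d{dt}\int_0^\pi V\,\wt T_0[\gamma]\,d\vartheta+\int_0^\pi R\,(1-\iota^2)\cJ\gamma\,d\vartheta,\label{Nw}
\end{align}
with the kernels evaluated at $x=x(t)$ and $y=x(\iota)$. By Lemma~\ref{lem:ker}, all three kernels have the form (\ref{logker}).

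\subsection{Calder\'on relation: straight arc}

The reference operators of~\cite{XY22}, which belong to the segment $[-1,1]\times\{0\}$ at zero frequency, are
\begin{equation}\label{model}
\wt S_0[\gamma]=\alpha L\gamma+\frac{\alpha\kappa}\pi\begin{pmatrix}1&0\\0&0\end{pmatrix}\int_0^\pi\gamma\,d\vartheta,\qquad
\wt N_0=-\beta\frac d{dt}L\wt T_0,\qquad\wt J_0=\wt N_0\wt S_0,
\end{equation}
where $\kappa=(\lambda+\mu)/(\lambda+3\mu)>0$. (The kernel used for $\wt N_0$ in~\cite{XY22} also contains a constant matrix, which $d/dt$ annihilates.) Let $|D|=-\pa_\theta L\pa_\theta$, the operator that multiplies $e^{in\theta}$ by $|n|$. Since $-d/dt=(\sin\theta)^{-1}\pa_\theta$, we have
\[
\wt N_0=-\beta M,\qquad\text{where}\quad \sin\theta\;M\gamma=|D|(\gamma\sin\theta).
\]

\begin{theorem}\label{straight}
For $s>-1/2$, the operators $\wt S_0:H^s_e\to H^{s+1}_e$, $\wt N_0:H^{s+1}_e\to H^s_e$ and $\wt J_0:H^s_e\to H^s_e$ are bicontinuous.
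\end{theorem}
\begin{proof}
On each component, $\wt S_0$ multiplies $\cos n\theta$ by $\alpha d_n$. Here $d_n=1/n$ for $n\ge1$, while $d_0=\ln2+\kappa$ on the first component and $d_0=\ln2$ on the second. So $\wt S_0$ is bicontinuous, and it remains to treat $M$.

Write $\gamma=\frac12a_0+\sum_{n\ge1}a_n\cos n\theta\in H_e^{s+1}$, and let $\eta\in H^s_e$ have coefficients $b_n$ in the same convention. Since $2\gamma\sin\theta=\sum_{n\ge0}(a_n-a_{n+2})\sin(n+1)\theta$, the equation $\eta=M\gamma$ reads
\begin{equation}\label{key}
b_n-b_{n+2}=(n+1)(a_n-a_{n+2}),\qquad n\ge0.
\end{equation}
As $s>-1/2$, no nonzero element of $H^s_e$ has coefficients of period two. Hence each of $\gamma,\eta$ determines the other. Subtracting the formulas for $n$ and $n+2$ shows that (\ref{key}) is solved in the two directions by
\begin{equation}\label{solve}
b_n=(n+1)a_n+2\sum_{k=n+2,\,n+4,\dots}a_k,\qquad
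a_n=\frac{b_n}{n+1}-2\sum_{k=n+2,\,n+4,\dots}\frac{b_k}{k^2-1}.
\end{equation}
To bound the sums, let $r>-1/2$ and $\varepsilon=r+1/2$. The Cauchy--Schwarz inequality and an exchange of summations give Hardy's inequality
\[
\sum_{n\ge1}n^{2r}\Big(\sum_{k\ge n}|c_k|\Big)^2
\le C\sum_{n\ge1}n^{\varepsilon-1}\sum_{k\ge n}k^{1+\varepsilon}|c_k|^2
\le C'\sum_{k\ge1}k^{2r+2}|c_k|^2.
\]
With $r=s$, it shows that the first map in (\ref{solve}) is bounded from $H_e^{s+1}$ to $H_e^s$. With $r=s+1$, it shows that the second is bounded from $H_e^s$ to $H_e^{s+1}$.
\end{proof}

\begin{theorem}\label{spectrum}
Put $\lambda_3^J=-\alpha\beta$, $\lambda_2^J=\lambda_3^J\ln2$ and $\lambda_1^J=\lambda_3^J(\ln2+\kappa)$. For $s>-1/2$, the point spectrum of $\wt J_0$ on $H^s_e$ is $\sigma_s=\Lambda_s\cup\Lambda_\infty$, where
\[
\Lambda_s=\Big\{\lambda_3^J\Big(1+\frac1q\Big):q\in\C,\ \Re q>s+\frac12\Big\},\qquad
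\Lambda_\infty=\{\lambda_1^J,\lambda_2^J\}\cup\Big\{\lambda_3^J\Big(1+\frac1n\Big):n=1,2,\dots\Big\}.
\]
In particular, $\sigma_s$ is bounded, and its elements have modulus at least $|\lambda_3^J|\ln2$.
\end{theorem}
\begin{proof}
We treat each component separately. By (\ref{solve}), $\wt J_0/\lambda_3^J$ acts on the cosine polynomials of any given degree by a triangular matrix with diagonal entries $(n+1)d_n$. So every point of $\Lambda_\infty$ is an eigenvalue.

Now let $\lambda_3^J\zeta\notin\Lambda_\infty$. By (\ref{key}), the equation $\wt J_0\gamma=\lambda_3^J\zeta\gamma$ for $\gamma\in H^s_e$ is equivalent to
\[
\big(\zeta-(n+1)d_n\big)a_n=\Big(\zeta-1+\frac1{n+2}\Big)a_{n+2},\qquad n\ge0.
\]
The left factor never vanishes, and the right factor vanishes for at most one $n$. On the even indices, and likewise on the odd ones, the solutions therefore form a one-dimensional space, and a nonzero solution has $a_n\ne0$ for large $n$. If $\zeta=1$, then $|a_{n+2}/a_n|=(n+2)/n>1$, so $\gamma\notin H^s_e$. Otherwise write $\zeta=1+1/q$. Then
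\[
\frac{a_{n+2}}{a_n}=\frac{1-q/n}{1+q/(n+2)}=1-\frac{2q}n+O(n^{-2}),
\]
and so $\ln|a_n|=-\Re q\,\ln n+O(1)$. Thus $\gamma\in H^s_e$ exactly when $\Re q>s+1/2$.
\end{proof}

\begin{remark}
The substitution $1/q=-(\lambda_x+1+i\lambda_y)$ gives the description of $\Lambda_s$ in~\cite[Theorem 4.7]{XY22}. The limit point $\lambda_3^J$ of $\Lambda_\infty$ is the constant of Theorem~\ref{closed}.
\end{remark}

\subsection{Calder\'on relation: general open-surface}

The next lemma takes the place of the uniqueness theory for both scattering problems. Imaginary parts of matrices are taken entrywise. The functions $\Im G_j=\frac14J_0(k_j|\cdot|)$ are smooth, and hence so are $\Im\Pi$, $\Im\cN$, $\Im V$ and $\Im R$. The imaginary parts of the identities in (\ref{sym}) and Lemma~\ref{lem:split} therefore hold on all of $\R^2$.

\begin{lemma}\label{lem:positive}
Let $f=f_0+\pa_1f_1+\pa_2f_2$, where $f_0,f_1,f_2$ are finite $\C^2$-valued measures supported on the arc $\G$. If $\langle\bar f,(\Im\Pi)*f\rangle=0$, then $f=0$.
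\end{lemma}
\begin{proof}
Put $v_{j,n}(y)=J_n(k_j|y|)e^{in\arg y}$. Graf's addition theorem~\cite[\S10.23(ii)]{OLBC10} states that
\begin{align*}
\Im G_j(x-y)&=\frac14\sum_{n\in\Z}v_{j,n}(x)\overline{v_{j,n}(y)},\\
G_j(x-y)&=\frac i4\sum_{n\in\Z}H_n^{(1)}(k_j|x|)e^{in\arg x}\,\overline{v_{j,n}(y)}\qquad(|x|>|y|),
\end{align*}
where the series converge locally uniformly with all derivatives. Let $g_j=\nabla_j^\top f$. By (\ref{sym}) and the first series,
\[
0=\langle\bar f,(\Im\Pi)*f\rangle=\frac1{\rho\omega^2}\sum_j\langle\bar g_j,(\Im G_j)*g_j\rangle
=\frac1{4\rho\omega^2}\sum_{j,n}|\langle g_j,\overline{v_{j,n}}\rangle|^2.
\]
Every term vanishes, so the second series gives $G_j*g_j=0$ for large $|x|$. By (\ref{sym}), $u=\Pi*f$ also vanishes for large $|x|$. Since $u$ is real analytic on the connected set $\R^2\setminus\G$, it vanishes on that set. But $u$ is locally integrable, because $\Pi\in W^{1,1}_{\rm loc}$, and $\G$ has zero area. Hence $u=0$ as a distribution on $\R^2$, and $f=-(\Delta^*+\rho\omega^2)u=0$.
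\end{proof}

We can now prove the main result. It contains~\cite[Theorem 4.11]{XY22}, where $s>0$ is assumed.

\begin{theorem}\label{main}
Let $\G$ be a smooth open arc, let (\ref{cond}) hold, and let $s>-1/2$. Then the operators
\[
\Sw:H^s_e\to H^{s+1}_e,\qquad\Nw:H^{s+1}_e\to H^s_e,\qquad\Nw\Sw:H^s_e\to H^s_e
\]
are bicontinuous, and
\[
\Nw\Sw=\wt J_0^{\cJ}+\wt K,\qquad\wt J_0^{\cJ}=\cJ^{-1}\wt J_0\cJ.
\]
Here $\wt K$ is compact on $H^s_e$, and $\wt J_0^{\cJ}$ is bicontinuous on $H^s_e$ with the point spectrum $\sigma_s$ of Theorem~\ref{spectrum}.
\end{theorem}
\begin{proof}
Multiplication by $\cJ(\cos\theta)$ is bicontinuous on every $H^s_e$. The assertions about $\wt J_0^{\cJ}$ therefore follow from Theorems~\ref{straight} and~\ref{spectrum}.

\begin{itemize}\item Calder\'on relation:\end{itemize}

The strength of $\Pi$ is $\alpha\I$, and $\wt S_0-\alpha L$ has rank one. By (\ref{Sw}) and Lemma~\ref{lem:op}(ii),
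\begin{equation}\label{Scomp}
\Sw-\wt S_0\cJ:H^s_e\to H^{s+1}_e\quad\text{is compact.}
\end{equation}
The strength of $V$ is $\beta\I$, so Lemma~\ref{lem:ker}(ii) gives
\[
V(x(t)-x(\iota))=-\frac\beta\pi\ln|t-\iota|\,\I+W(t,\iota),\qquad W=(t-\iota)\,c(t,\iota)\ln|t-\iota|+b(t,\iota),
\]
with $b,c$ smooth. In (\ref{Nw}), the first summand produces exactly $\wt N_0$. The function $W$ is absolutely continuous in $t$, and $\pa_tW$ again has the form (\ref{logker}). By Fubini's theorem, its contribution may be differentiated under the integral sign. Hence
\begin{equation}\label{rem}
\cJ\Nw=\wt N_0+K_1\wt T_0+K_2,
\end{equation}
where $K_1$ and $K_2$ are operators as in Lemma~\ref{lem:op}(ii), with kernels $-\pa_tW$ and $(1-\iota^2)\cJ(\iota)R$. Thus $K_1\wt T_0+K_2$ is bounded from $H^{s+1}_e$ to itself, and
\begin{equation}\label{Ncomp}
\Nw-\cJ^{-1}\wt N_0:H^{s+1}_e\to H^s_e\quad\text{is compact.}
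\end{equation}
By (\ref{Scomp}), (\ref{Ncomp}) and Theorem~\ref{straight}, $\wt K$ is compact, and $\Sw$ and $\Nw$ are Fredholm of index zero for every $s>-1/2$.

\begin{itemize}\item Injectivity of $\Sw$ on $H^0_e$:\end{itemize}

For a matrix kernel $F$ on $\G\times\G$ write
\[
B_F(\phi)=\int_\G\int_\G\overline{\phi(x)}\cdot F(x,y)\phi(y)\,ds_y\,ds_x.
\]
A kernel of the form (\ref{logker}) is square integrable in $(\theta,\vartheta)$, so for such kernels the integral converges absolutely when $w\phi\in H^0_e$. If $F(y,x)^\top=F(x,y)$, then $B_{\Re F}$ and $B_{\Im F}$ are real, and therefore
\begin{equation}\label{ImB}
\Im B_F=B_{\Im F}.
\end{equation}
Let $\Sw[\gamma]=0$ with $\gamma\in H^0_e$, and put $\phi=\gamma/w$. Then $B_\Pi(\phi)=0$, and (\ref{ImB}) gives $B_{\Im\Pi}(\phi)=0$. Lemma~\ref{lem:positive}, applied to the finite measure $f=\phi\,ds$, yields $\gamma=0$.

\begin{itemize}\item Injectivity of $\Nw$ on $H^1_e$:\end{itemize}

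Let $\Nw[\gamma]=0$ with $\gamma\in H^1_e$, and put $\psi=w\gamma$. Then $w\dot\psi=-\cJ^{-1}\wt T_0[\gamma]\in H^0_e$. By (\ref{Nreg}), the function $\int_\G V\dot\psi\,ds_y$ has the bounded derivative $-\int_\G R\psi\,ds_y$, so it is Lipschitz on $\G$. We may therefore multiply (\ref{Nreg}) by $\bar\psi$ and integrate by parts, which gives $B_R(\psi)-B_V(\dot\psi)=0$. We take imaginary parts, using (\ref{recip}) and (\ref{ImB}). The kernels are now smooth, so both derivatives can be moved back onto $\Im V$. By Lemma~\ref{lem:split},
\[
0=B_{\Im R}(\psi)-B_{\Im V}(\dot\psi)=B_{\Im\cN}(\psi)=\langle\bar f,(\Im\Pi)*f\rangle,
\qquad\text{where}\quad\langle f,v\rangle=\int_\G\psi\cdot\wt T(\pa,\nu)v\,ds.
\]
The last equality follows from the definition of $\cN$, since $\wt T$ has real coefficients. Lemma~\ref{lem:positive} gives $f=0$.

Given a smooth $g$ supported in the interior of $\G$, choose a test function $v$ with $v=0$ and $\pa_\nu v=g$ on $\G$. By (\ref{sym}), $\wt T(\pa,\nu)v=(\mu_\rp\nu\nu^\top+\mu_\rs\tau\tau^\top)g$ on $\G$. This matrix is invertible and $g$ is arbitrary, so $f=0$ forces $\psi=0$.

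\begin{itemize}\item Bicontinuity:\end{itemize}

For $s\ge0$, the operators $\Sw$ and $\Nw$ are injective and have index zero, so they are bicontinuous. For $-1/2<s<0$, their ranges are closed and contain the dense subspaces $H^1_e$ and $H^0_e$, respectively, by the case $s=0$. They are thus surjective with index zero, and again bicontinuous. The same follows for their product.
\end{proof}

\begin{remark}
The range of $s$ cannot be enlarged. For $s\le-1/2$, the coefficient $b_0=a_0+2(a_2+a_4+\cdots)$ of $M\gamma$ is an unbounded functional on $H^{s+1}_e$. By (\ref{rem}), $\Nw$ is then unbounded from $H_e^{s+1}$ to $H_e^s$. Also, \cite[Assumption 4.1]{XY22} imposes a further condition on $\wt\mu$ besides (\ref{cond}), in order to invert an auxiliary operator $\wt V_0$. That inverse does not occur here, and the condition is not needed.
\end{remark}

\section{Conclusion}
\label{sec:5}

The elastic Calder\'on formula on an open arc rests on three elementary facts: the kernel identity of Lemma~\ref{lem:split}, the coefficient relation (\ref{key}), and the sum of squares in Lemma~\ref{lem:positive}. Up to compact operators, the medium and the traction enter only through the two logarithmic strengths $\alpha$ and $\beta$. This is why the same constant $-\alpha\beta$ governs the closed and the open case.

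\section*{Appendix. Singularity decompositions}

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
(i) The function $H_0^{(1)}(r)-\frac{2i}\pi J_0(r)\ln r$ is an entire function of $r^2$, and so is $J_0(r)=1-r^2/4+\cdots$, see~\cite[(10.2.2), (10.8.2)]{OLBC10}. Hence
\[
G_j(z)-G_0(z)=\frac1\pi c_j(z)|z|^2\ln|z|+b_j(z),\qquad c_j(0)=k_j^2/8,
\]
with $b_j,c_j$ smooth. Smooth functions are logarithmic of strength zero, because $(z_1^2+z_2^2)/|z|^2=1$. So $G_0$ and $G_j$ are logarithmic of strength $1/2$. Next,
\[
\nabla(|z|^2\ln|z|)=(2\ln|z|+1)z,\qquad\nabla\nabla^\top(|z|^2\ln|z|)=(2\ln|z|+1)\I+\frac{2zz^\top}{|z|^2}.
\]
By the product rule, $\nabla\nabla^\top(G_j-G_0)$ is logarithmic of strength $-\frac14k_j^2\I$. By (\ref{Pi}), $\Pi$ is logarithmic of strength
\[
\Big(\frac1{2\mu}-\frac{k_\rs^2-k_\rp^2}{4\rho\omega^2}\Big)\I=\frac14\Big(\frac1\mu+\frac1{\lambda+2\mu}\Big)\I=\alpha\I.
\]

(ii) On an arc, $z=x(t)-x(\iota)=(t-\iota)\,\xi(t,\iota)$, where $\xi$ is smooth. It never vanishes, because $x$ is injective and $x'\ne0$. Hence $\ln|z|-\ln|t-\iota|=\ln|\xi|$ and $z_kz_l/|z|^2=\xi_k\xi_l/|\xi|^2$ are smooth, and (\ref{logker}) holds with $a(t,\iota)=c(x(t)-x(\iota))$. On a closed curve, replace the factor $t-\iota$ by $\sqrt2\sin\frac{t-\iota}2$. Then $\xi$ changes sign over a period, so $|\xi|$ and $\xi_k\xi_l$ are periodic.
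\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:op}]
(i) Let $E_k$ be multiplication by $e^{ik\theta}$. Its norm on $H^s$ is at most $(1+|k|)^{|s|}$. If $a=e^{ik\theta+il\vartheta}$ and $b=0$, then
\[
K-a(\theta,\theta)L=E_kLE_l-E_{k+l}L:\quad e^{in\theta}\mapsto(\ell_{n+l}-\ell_n)e^{i(n+k+l)\theta}.
\]
This operator is compact from $H^s$ to $H^{s+1}$, since $\ell_{n+l}-\ell_n=O(n^{-2})$ for fixed $l$. If $a=0$ and $b=e^{ik\theta+il\vartheta}$, then $K$ has finite rank. In both cases the norm grows at most polynomially in $(k,l)$. The Fourier coefficients of smooth $a,b$ decay faster than any power. In general, therefore, $K-a(\theta,\theta)L$ is a norm-convergent sum of compact operators.

(ii) We have $-\frac1\pi\ln|\cos\theta-\cos\vartheta|=\ell(\theta-\vartheta)+\ell(\theta+\vartheta)$. For even $\gamma$ this gives
\[
K[\gamma](\theta)=\int_{-\pi}^\pi\Big(a(\cos\theta,\cos\vartheta)\ell(\theta-\vartheta)+\frac12b(\cos\theta,\cos\vartheta)\Big)\gamma(\vartheta)\,d\vartheta.
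\]
The function $K[\gamma]$ is even, and (i) applies.
\end{proof}

\end{document}
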